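\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem*{mainlemma}{Main Lemma}

\newcommand{\zz}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\tO}{\widetilde O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\Sort}{\operatorname{Sort}}

\title{\bf Robinson--Schensted shapes below the exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Robinson--Schensted shape of a permutation of length $n$ can be
computed deterministically in time $O(n^{1.48})$. The best previous exponent
was $3/2$. For a $k\times k$ matrix with bounded entries we compute the RSK shape
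in time $O(k^{2.82})$, in place of $O(k^3)$. Similar bounds hold for the shape
produced by Jeu de Taquin.
\end{abstract}

\section*{Introduction}

The Robinson--Schensted correspondence assigns to a permutation a pair of Young
tableaux, and with them a partition, their common shape. Many applications use
only this partition. By Greene's theorem it records, for every $m$, the largest
size of a union of $m$ increasing subsequences. For the reading word of a skew
tableau, it is the shape of the rectification.

Pak and Vallejo~\cite{PV} proved that the Robinson--Schensted--Knuth (RSK)
correspondence, Jeu de Taquin and six other maps reduce to one another at linear
cost. They observed that on an input of $N=k^2$ integers all of these maps take
$O(N^{3/2})$ operations, and suggested that a matching lower bound might hold for
a suitable class of algorithms.

The same exponent appears for permutations, even if one asks only for the shape.
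Schensted's insertion performs about $n^{3/2}$ bumps on a typical permutation of
length $n$, and the best worst-case bound we know of is $O(n^{3/2})$, due to
Tiskin~\cite{Ti}. Modern flow algorithms find any one of Greene's invariants in
time $n^{1+o(1)}$. But a shape can have about $\sqrt n$ corners, so this method
also ends at the exponent $3/2$.

Our main result is that the shape can be computed with the smaller exponent
$\frac32-\frac1{42}$. The algorithm is deterministic and combinatorial, and the
bound holds for every permutation.

The proof has two parts. First we use Knuth relations and their duals to replace
the permutation by a planar network of size slightly larger than $n$. The boundary
of the Young diagram can then be traced one step at a time. Each step either sends
a unit of flow along a path or changes a potential across a cut. A single path may
run through most of the network, so we cannot afford to write the paths down.

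The second part gets around this. Divide the network into pieces. After $B$ steps,
at most $B^2$ edges have changed in \emph{both} flow and potential difference,
however long the paths and cuts were. We call a piece without such edges
\emph{quiet}. A quiet piece can be handled from its boundary, using two tables of
distances computed in advance. The tables do not determine the next step, but they
let us propose both a path and a cut, each of which is in doubt in only a few
pieces. We examine those pieces and propose again. We prove that the process stops
after a number of rounds which depends on $B$ alone.

We do not compute the tableaux themselves. Whether the full bijections
of~\cite{PV} have exponent $3/2$ remains open, and so does the question for the
shape of a matrix with large entries.

The paper is arranged as follows. Section~\ref{sec:basic} contains the definitions
and Section~\ref{sec:main} the main results. The known facts we need are listed in
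Section~\ref{sec:prop}. Section~\ref{sec:red} describes the reductions and the
algorithm. Proofs are postponed to Section~\ref{sec:proofs}, which begins with the
references to earlier work. Section~\ref{sec:further} treats other bijections, and
Section~\ref{sec:final} contains final remarks.

\smallskip
{\bf Notation.} We write $\ell(\la)$ for the number of nonzero parts of a
partition $\la$, and set $\la_0=\infty$. The symbol $\tO$ hides polylogarithmic
factors. As in~\cite{PV}, known results are called propositions.

\section{Basic definitions}\label{sec:basic}

\subsection{Words, matrices and shapes}

For a word $w$, let $P(w)$ and $Q(w)$ be its insertion and recording tableaux.
Their common shape is the \emph{shape} of $w$. The \emph{standardization} of $w$
is the permutation with the same relative order of letters, where equal letters
are ordered from left to right. It has the same shape as $w$. A \emph{run} of a
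permutation is an interval of positions on which it is monotone.

Let $V$ be a $k\times k$ matrix of nonnegative integers. Its \emph{word} is the
concatenation, over $i=1,\dots,k$, of the words
$1^{V_{i1}}2^{V_{i2}}\cdots k^{V_{ik}}$. The \emph{shape} of $V$ is the shape of
this word, that is, the shape of the two tableaux assigned to $V$ by RSK.

\subsection{Boards and states}

A \emph{staircase} $\Ga\subset\zz^2$ is the set of points of a doubly infinite
lattice path with steps $(1,0)$ and $(0,1)$. It meets each horizontal line in an
interval, and
\begin{equation}\label{eq:mono}
(t-t')(f-f')\ge0\qquad\text{for all }\ (t,f),\,(t',f')\in\Ga .
\end{equation}

Divide the square $[0,k]^2$ into unit \emph{cells}, and color its lattice points
alternately black and white. Each cell has one black and one white diagonal. A
\emph{dart} is an oriented diagonal, and $\bar e$ is the reverse of the dart $e$.
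For a black dart $e$, let $e^*$ be the white dart obtained by a counterclockwise
quarter turn about the center of the cell, and put $(e^*)^*=e$. Thus $e^*$ crosses
a black dart $e$ from right to left. Paths are directed and consist of darts of
one color.

A \emph{board of size $k$} is an assignment of a staircase $\Ga_e$ to every dart,
such that
\[
\Ga_{\bar e}=-\Ga_e,\qquad \Ga_{e^*}=\{(f,t):(t,f)\in\Ga_e\}.
\]
One staircase in each cell determines the other three. The black points on the
left side and the white points on the bottom side are the \emph{sources}. The
black points on the right side and the white points on the top side are the
\emph{sinks}.

For a function $u$ on the points and a dart $e$ from $x$ to $y$, write
$du(e)=u(y)-u(x)$. A \emph{state of type $(t,m)$} is an integer function $u$ which
equals $0$ on all sources, $t$ on the black sinks and $m$ on the white sinks, and
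satisfies
\[
\bigl(du(e),du(e^*)\bigr)\in\Ga_e\qquad\text{for every dart } e.
\]
For a black dart, one should think of $du(e)$ as a potential difference and of
$du(e^*)$ as the flow along $e$.

These definitions are preserved if we reflect the board in its main diagonal and
exchange the colors. We therefore state results for black, and use them for both
colors.

\subsection{Cuts and energy}

A dart $e$ is \emph{tight} for a state $u$ if $(du(e)+1,du(e^*))\notin\Ga_e$. From
each of its points a staircase continues either to the right or upward. Hence
\emph{exactly one of $e$ and $e^*$ is tight}. A path is tight if all its darts are.

A \emph{black cut} for $u$ is a set $X$ of black points which contains all black
sources and no sink, and which no tight dart leaves. Let $u^X$ be obtained from
$u$ by adding $1$ at the black points outside $X$. Then $u^X$ is a state, and its
type exceeds that of $u$ by $(1,0)$. In the same way a white cut increases the
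type by $(0,1)$. The passage from $u$ to $u^X$ is a \emph{move}.

For a rectangle $S$ made of cells and a function $v$ on its points, define the
\emph{energy}
\[
E_S(v)=\sum_e dv(e)\,dv(e^*),
\]
where the sum has one dart from each cell of $S$. The choice of darts does not
matter.

\subsection{Computational preliminaries}

All algorithms are deterministic. We count additions, comparisons and memory
accesses. The integers that occur are polynomially bounded in the size of the
input, its entries and the length of the output. Each staircase of a board is
assumed to have a bounded number of corners, and is specified by these corners and
its two infinite rays.

\section{Main results}\label{sec:main}

\begin{theorem}\label{t:perm}
The shape of a permutation, or of any word, of length $n$ can be computed in time
$\tO(n^{31/21})$.
\end{theorem}

Here $\frac{31}{21}=\frac32-\frac1{42}<1.477$. For matrices with small entries the
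saving is larger.

\begin{theorem}\label{t:mat}
The shape $\la$ of a $k\times k$ matrix of nonnegative integers can be computed in
time $\tO\bigl((k+\la_1)\,k^{20/11}\bigr)$. If the entries are bounded, the time is
$\tO(k^{31/11})$.
\end{theorem}

Both theorems come from the following result. A graph search makes one move in
time $O(k^2)$. We make moves in amortized time sublinear in the number of cells.

\begin{theorem}\label{t:board}
Given a board of size $k$ and a state of type $\tau_0$, one can compute types of
states $\tau_1,\tau_2,\dots$ with $\tau_{i+1}-\tau_i\in\{(1,0),(0,1)\}$ for all
$i\ge0$. The first $T$ of them are produced in time $\tO(k^2+Tk^{20/11})$.
\end{theorem}

\section{Properties of shapes and boards}\label{sec:prop}

\subsection{Insertion}

\begin{prop}\label{p:greene}
If a permutation has shape $\la$, then the largest size of a union of $m$
increasing subsequences is $\la_1+\dots+\la_m$.
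\end{prop}

The \emph{row word} of a tableau lists its rows from the bottom one up, each from
left to right. The \emph{column word} lists its columns from left to right, each
from the bottom up.

\begin{prop}\label{p:ins}
Let $w$ be a word with $n$ distinct letters.
\begin{itemize}
\item[\rm(a)] Row insertion restricted to the first $q$ rows takes time $\tO(nq)$.
It gives the first $q$ rows of $P(w)$. The letters bumped out of row $q$, in
order, form a word whose insertion tableau consists of the remaining rows.
\item[\rm(b)] Reversing $w$ transposes $P(w)$.
\item[\rm(c)] The row word and the column word of a tableau $A$ both have insertion
tableau $A$. Replacing a factor of $w$ by a word with the same insertion tableau
does not change $P(w)$.
\item[\rm(d)] If $w$ is a permutation, then $Q(w)=P(w^{-1})$, and $Q(w)$ determines
the descent set of $w$.
\end{itemize}
\end{prop}

\subsection{Flows and duality}

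A function $f$ on darts with $f(\bar e)=-f(e)$ is \emph{conserved} at a point if
its sum over the darts leaving that point is zero.

\begin{prop}\label{p:energy}
{\rm(a)} For every function $v$ on a rectangle $S$, the flow $e\mapsto dv(e^*)$ is
conserved at the interior points of $S$. The energy $E_S(v)$ depends only on the
values of $v$ on the boundary of $S$.

{\rm(b)} If $u$ is a state of type $(t,m)$, then the flow $e\mapsto du(e^*)$ is
conserved at all black points other than sources and sinks. The net flow into the
black sinks is $m$.

{\rm(c)} Let $u,u'$ be states whose types differ by $(a,b)$. Then every cell
contributes a nonnegative integer to the energy of $u-u'$, and the total over the
board is $ab$.
\end{prop}

Two distinct black points $x,y$ on the boundary of a rectangle divide the boundary
into two open arcs. The \emph{right arc} of $(x,y)$ runs counterclockwise from $x$
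to $y$. The other is the \emph{left arc}.

\begin{prop}\label{p:dual}
{\rm(a)} Let $F$ be a set of black darts of a rectangle, and let $x,y$ be as above.
Exactly one of the following exists in the rectangle: a path from $x$ to $y$ with
darts in $F$, or a white path from the right arc to the left arc with darts in
$\{e^*:e\notin F\}$.

{\rm(b)} Every state has a cut of at least one color.
\end{prop}

\subsection{Distances between boundary points}

Let $S$ be a rectangle with sides $O(L)$ whose darts have nonnegative lengths.
Write $\dist(x,y)$ for the distance within $S$ between points of the same color.
List the boundary points counterclockwise, starting anywhere, and let $<$ be the
order of this list.

\begin{prop}\label{p:monge}
{\rm(a)} The table of distances between boundary points can be computed in time
$\tO(L^2)$.

{\rm(b)} Let $I,J$ be disjoint intervals of black boundary points, and put
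$\Delta(x,y)=\dist(x,y)+v(x)-v(y)$ for some function $v$. Then
\begin{equation}\label{eq:monge}
\Delta(x,y')+\Delta(x',y)\le\Delta(x,y)+\Delta(x',y')
\end{equation}
for all $x<x'$ in $I$ and $y<y'$ in $J$. Given the table, one can find in total
time $\tO(|I|+|J|)$ the minimum of every row and column of $\Delta$ on $I\times J$,
with the first and last place where it is attained.
\end{prop}

\section{Reductions and the algorithm}\label{sec:red}

\subsection{Outline of the proof}

Sections~\ref{sec:runs} and~\ref{sec:toboard} reduce Theorems~\ref{t:perm}
and~\ref{t:mat} to Theorem~\ref{t:board}. Sections~\ref{sec:quiet}
and~\ref{sec:pairs} explain how to store a state, and what can be said about its
tight paths, without looking at most of the board. Section~\ref{sec:move} gives
the procedure for one move and states the Main Lemma.

\subsection{Reduction to permutations with few runs}\label{sec:runs}

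Fix an integer $q$ with $1\le q\le\sqrt n$. For a permutation $w$, define
$\Sort(w)$ as follows. Cut $w$ into factors of length $q^2$, the last one possibly
shorter. For each factor, compute its insertion tableau $A$. Replace the factor by
the column word of the part of $A$ below row $q$, followed by the row word of the
first $q$ rows.

\begin{itemize}
\item[$\diamond$] Input a permutation $w$ of length $n$.
\item[$\diamond$] Remove the first $q$ rows as in Proposition~\ref{p:ins}(a).
Reverse the resulting word and remove the first $q$ rows again. Record the lengths
of the removed rows.
\item[$\diamond$] Let $w_1$ be the standardization of the word that remains.
\item[$\diamond$] Compute $w_2=\Sort(w_1)$ and $w_3=\Sort(w_2^{-1})$.
\item[$\diamond$] Output $\sigma=w_3^{-1}$.
\end{itemize}

\begin{lemma}\label{l:runs}
This procedure takes time $\tO(nq)$. Each of $\sigma$ and $\sigma^{-1}$ is divided
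into $O(n/q)$ runs. The shape of $\sigma$ has at most $n/q$ rows and at most $n/q$
columns, and together with the recorded lengths it gives the shape of $w$.
\end{lemma}

\subsection{Reduction to a board}\label{sec:toboard}

Let $I_1,\dots,I_K$ be a division of $\sigma$ into runs, and $J_1,\dots,J_K$ a
division of $\sigma^{-1}$ into runs, both listed in order. Empty runs are allowed.
Put $\delta_i=0$ if $I_i$ is increasing and $\delta_i=1$ otherwise, and define
$\varepsilon_j$ from $J_j$ in the same way. The \emph{block} $C_{ij}$ is the set of
points $(x,\sigma(x))$ in $I_i\times J_j$. It is increasing if
$\delta_i=\varepsilon_j=0$, and decreasing otherwise.

We build a board of size $2K+4$. Its black points are
\[
p_{ij}=(2i,2j),\quad 0\le i,j\le K+2,\qquad
c_{ij}=(2i+1,2j+1),\quad 0\le i,j\le K+1.
\]
Orient the black diagonals as follows, and call the resulting darts \emph{forward}:
\[
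p_{ij}\to c_{ij},\qquad c_{ij}\to p_{i+1,j},\qquad c_{ij}\to p_{i,j+1},\qquad
c_{ij}\to p_{i+1,j+1}.
\]
Each forward dart receives a pair $(g,h)$. Let $C_{ij}$ be a nonempty block. If
$\delta_i=\varepsilon_j=0$, place it on the dart $p_{ij}\to c_{ij}$, with
$(g,h)=(|C_{ij}|,1)$. Otherwise place it on the dart
$c_{ij}\to p_{i+\delta_i,\,j+\varepsilon_j}$, with $(g,h)=(1,|C_{ij}|)$. All other
forward darts receive $(0,0)$. The staircase of a forward dart is the broken line
\[
(-\infty,0)\ \to\ (-g,0)\ \to\ (-g,h)\ \to\ (0,h)\ \to\ (0,+\infty).
\]

\begin{lemma}\label{l:board}
Let $\la$ be the shape of $\sigma$. If a state of this board has type $(-r,m)$, then
$m\ge0$ and $\la_{m+1}\le r\le\la_m$. A state of type $(-\la_1,0)$ can be found in
time $O(K^2)$.
\end{lemma}

The pairs $(-r,m)$ allowed by the lemma form a single staircase, the boundary of
the Young diagram of $\la$. A sequence of moves has to follow it.

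\subsection{Quiet pieces}\label{sec:quiet}

Consider now an arbitrary board of size $k$. Fix positive integers $B$ and
$L\le k$. Cut the board by horizontal and vertical lines into $O(k^2/L^2)$
rectangular \emph{pieces} with sides between $L$ and $2L$. The \emph{skeleton} is
the set of points on the boundaries of the pieces. It has $O(k^2/L)$ points.

Moves are grouped into \emph{epochs} of $B$ moves. Let $u^0$ be the state at the
start of an epoch. The \emph{slack} of a dart is
\[
s(e)=\max\bigl\{\,i\in\{0,\dots,B\}:\ (du^0(e)+i,\,du^0(e^*))\in\Ga_e\bigr\}.
\]
At the start of the epoch we compute the table of boundary distances of each piece,
in both colors, with slacks as lengths. These tables are kept unchanged during the
epoch.

Let $u=u^0+v$ be the state after $j$ moves of the epoch. We maintain $0\le v\le j$.
A piece $S$ is \emph{quiet} for $u$ if $E_S(v)=0$. By
Proposition~\ref{p:energy}(c), at most $B^2$ pieces are not quiet. For a point $y$
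of a quiet piece $S$, put
\[
\widehat v(y)=\min\Bigl\{\,j,\ \min_x\bigl(v(x)+\dist(x,y)\bigr)\Bigr\},
\]
where $x$ runs over the boundary points of $S$ of the same color as $y$.

\begin{lemma}\label{l:ext}
Let $S$ be quiet. Then $\widehat v=v$ on the boundary of $S$, and
$0\le\widehat v\le j$. Replacing $v$ by $\widehat v$ inside $S$ gives a state of the
same type.
\end{lemma}

We store $v$ only on the skeleton and in the pieces that are not quiet. In quiet
pieces the current state is understood to be $u^0+\widehat v$. It can be recovered
in any one piece by Dijkstra's algorithm in time $\tO(L^2)$.

\subsection{Paths in a quiet piece}\label{sec:pairs}

Suppose $j<B$. Let $x,y$ be boundary points of the same color of a quiet piece $S$.
We call the ordered pair $(x,y)$
\begin{itemize}
\item \emph{taut}, if $v(y)-v(x)=\dist(x,y)$;
\item \emph{level}, if $v(x)=v(y)$ and $S$ contains a tight path from $x$ to $y$;
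\item \emph{rising}, if $v(x)<v(y)$ and there are boundary points
$x=x_0,x_1,\dots,x_l=y$ such that each pair $(x_{i-1},x_i)$ is taut or level.
\end{itemize}
Tightness refers to the current state $u$, while distances refer to $u^0$. The next
lemma shows that all three relations are determined by the tables and the boundary
values of $v$.

\begin{lemma}\label{l:paths}
Let $x,y$ be distinct black boundary points of a quiet piece $S$.

{\rm(a)} The pair $(x,y)$ is level if and only if $v(x)=v(y)$ and no taut pair of
white points goes from the right arc of $(x,y)$ to the left arc.

{\rm(b)} If $S$ contains a tight path from $x$ to $y$, then $(x,y)$ is level or
rising.
\end{lemma}

We do not claim that a rising pair is joined by a tight path. This is the source of
doubt mentioned in the introduction.

A relation on the boundary of a piece can have about $L^2$ pairs, so we need a
shorter description. A \emph{sketch} of a relation $R$ is a directed graph with an
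input node and an output node for each point, such that the input of $x$ reaches
the output of $y$ if and only if $(x,y)\in R$.

\begin{lemma}\label{l:sketch}
{\rm(a)} For a quiet piece, sketches of the level and rising relations can be built
from the tables and the boundary values of $v$ in time $\tO(L)$.

{\rm(b)} For any piece in which $u$ is known, a sketch of size $\tO(L)$ of the
relation ``the piece contains a tight path from $x$ to $y$'' on boundary points can
be built in time $\tO(L^2)$.
\end{lemma}

\subsection{Making one move}\label{sec:move}

During a move each piece is either \emph{open} or \emph{closed}, and closed pieces
are quiet. For each color we form a directed graph $H$ on the skeleton points of
that color. An open piece contributes a \emph{sure} arc from $x$ to $y$ whenever it
contains a tight path from $x$ to $y$. A closed piece contributes a sure arc for
each level pair, and a \emph{doubtful} arc for each rising pair.

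\begin{itemize}
\item[$\diamond$] Open the pieces that are not quiet, and close all others.
\item[$\diamond$] Repeat the following \emph{round}.
 \begin{itemize}
 \item[$\diamond$] In each of the two graphs $H$, look for a path from a source to
 a sink with the fewest doubtful arcs.
 \item[$\diamond$] If one graph has no such path, let $X_0$ be the set of its
 vertices reachable from the sources, and leave the loop.
 \item[$\diamond$] Otherwise open every piece which contributes a doubtful arc to
 either path.
 \end{itemize}
\item[$\diamond$] Let $X$ be the set of points reachable from $X_0$ by tight paths.
Compute $u^X$ on the skeleton and in the pieces that are not quiet for $u^X$.
Discard the interior values in all other pieces.
\end{itemize}

\begin{mainlemma}
The loop ends after at most $B^2+1$ rounds, and each round opens at most $2B^2$
pieces. The set $X$ is a cut, and it meets the skeleton exactly in $X_0$.
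\end{mainlemma}

\section{Proof of results}\label{sec:proofs}

\subsection{Brief overview of the literature}

Proposition~\ref{p:greene} is Greene's theorem~\cite{Gr}. The facts in
Proposition~\ref{p:ins} go back to Schensted, Sch\"utzenberger and Knuth; see
\cite{Fu} and \cite[Ch.~7]{St}. Computing a tableau from its first few rows and
columns is the idea behind the algorithms of Felsner and Wernisch~\cite{FW} and
Tiskin~\cite{Ti}, which build on work of Viennot. We use it in Lemma~\ref{l:runs}.

Frank~\cite{Fr} showed that the primal-dual minimum cost flow algorithm traces the
boundary of the Young diagram of a poset; see also~\cite{BF}. Lemma~\ref{l:board} is
a planar version of this. The reduction of a single Greene invariant to minimum
cost flow is used in~\cite{KP,CGJT}. One such flow takes almost linear
time~\cite{CKL}, and nearly linear time in planar graphs~\cite{DGG}.

Boards are discrete planar cases of Minty's monotone networks~\cite{Mi}.
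Propositions~\ref{p:energy} and~\ref{p:dual} are forms of summation by parts and of
planar duality. We prove them below to fix the signs. The description of planar
flows by dual potentials and distances comes from~\cite{Ha,MN}.

Proposition~\ref{p:monge}(a) is a case of Klein's theorem~\cite{Kl}: a planar
digraph of size $N$ with nonnegative lengths can be preprocessed in time
$O(N\log N)$ so that any distance from a vertex of the outer face is found in time
$O(\log N)$. Inequality~\eqref{eq:monge} holds because paths from $x$ to $y$ and from
$x'$ to $y'$ must share a point. It says that $\Delta$, with its columns reversed,
is a Monge matrix, and the rest of part (b) is the algorithm of~\cite{AKM}. The use
of such tables to search a planar graph is due to Fakcharoenphol and
Rao~\cite{FR}. Sketches for planar reachability, as in Lemma~\ref{l:sketch}(b), are
due to Subramanian~\cite{Su}.

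The closest algorithms to Theorem~\ref{t:board} that we know are those of Lahn and
Raghvendra~\cite{LR} and of Karczmarz and Sankowski~\cite{KS}. They also search for
augmenting paths through boundary distances. They solve one flow or matching problem
by scaling, and rebuild the pieces which a path visits. We need the exact optimum
after every augmentation, and a path may cross a piece without causing it to be
rebuilt. Our bound on the number of rounds adapts the classical argument that
decision tree depth is at most the product of the two certificate
complexities; see~\cite{BI}.

\subsection{Proof of Propositions~\ref{p:energy} and~\ref{p:dual}}

\subsubsection{Proof of Proposition~\ref{p:energy}}

As $e$ runs over the four darts leaving an interior point $x$, the darts $e^*$ form
a cycle around $x$. This gives conservation. The energy is linear in the black
values for fixed white values, and conversely. The coefficient of $v(x)$ in it is
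minus the net flow out of $x$. So changing an interior value does not change the
energy, which proves (a).

At a black boundary point the darts $e^*$ form a path, and the net flow out of $x$ is
\begin{equation}\label{eq:bdry}
v(x^-)-v(x^+),
\end{equation}
where $x^-$ and $x^+$ are the boundary points just before and just after $x$ in
counterclockwise order. For a state this vanishes on the top and bottom sides, away
from the corners. Now take the black darts $e$ which point to the right in the last
column of cells. The darts $e^*$ form a path from the bottom side to the top side,
so the flows add up to $m$. This proves (b).

In (c), the contributions are nonnegative by~\eqref{eq:mono}. Put $v=u-u'$. The total
energy is the sum over black points $x$ of $v(x)$ times the net flow into $x$. By
(b), only the sinks contribute, and they give $ab$. \qed

\subsubsection{Proof of Proposition~\ref{p:dual}}

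Suppose both paths exist, and take the black one to be simple. The white path starts
on its right and ends on its left. So it crosses some dart $e$ of the black path
from right to left, that is, it contains $e^*$. This is impossible since $e\in F$.

Suppose there is no white path. Define $v=0$ at the white points reachable from the
right arc by darts $e^*$ with $e\notin F$, and $v=1$ at the other white points. Then
$v=0$ on the right arc and $v=1$ on the left arc. By Proposition~\ref{p:energy}(a)
and~\eqref{eq:bdry}, the function $dv(e^*)$ on black darts is a flow of value $1$
from $x$ to $y$. Hence there is a path from $x$ to $y$ whose darts have $dv(e^*)=1$.
All such darts belong to $F$. This proves (a).

If no tight black path leads from a source to a sink, then the points reachable from
the black sources by tight paths form a cut. Otherwise apply (a) to the ends of such
a path, with $F$ the set of tight black darts. The darts $e^*$ with $e\notin F$ are
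the tight white darts. So no tight white path leads from the bottom side to the top
side, and there is a white cut. \qed

\subsection{Proof of lemmas}

\subsubsection{Proof of Lemma~\ref{l:runs}}

Let $\la$ be the shape of $w$. The first removal leaves a word of shape
$\mu=(\la_{q+1},\la_{q+2},\dots)$, and $\mu_1\le n/q$. By
Proposition~\ref{p:ins}(a,b), the shape of $w_1$ is
$\nu=(\mu'_{q+1},\mu'_{q+2},\dots)$, where $\mu'$ is the conjugate of $\mu$. Thus
$\nu_1\le n/q$ and $\ell(\nu)\le\mu_1\le n/q$. We recover $\la$ from $\nu$ and the
recorded lengths in linear time.

In a tableau with at most $q^2$ squares, every square lies in the first $q$ rows or
in the first $q$ columns. By Proposition~\ref{p:ins}(a,b), the tableau of a factor can
therefore be computed in time $\tO(q)$ per letter. The word which replaces the factor
consists of at most $q$ decreasing and $q$ increasing runs. So $\Sort$ takes time
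$\tO(nq)$ and produces at most $2q\lceil n/q^2\rceil=O(n/q)$ runs. By
Proposition~\ref{p:ins}(c) it preserves the insertion tableau.

It follows that $w_2$ and $\sigma^{-1}=w_3$ have $O(n/q)$ runs. Moreover,
\[
Q(\sigma)=P(w_3)=P(w_2^{-1})=Q(w_2).
\]
Hence $\sigma$ has shape $\nu$ and the same descent set as $w_2$. The runs of $w_2$
are therefore runs of $\sigma$. \qed

\subsubsection{Proof of Lemma~\ref{l:board}}

Take two distinct blocks $C_{ij}$ and $C_{i'j'}$. A point of the first is smaller in
both coordinates than a point of the second if and only if
\[
i+\delta_i\le i'\quad\text{and}\quad j+\varepsilon_j\le j'.
\]
This is clear if $i\ne i'$ and $j\ne j'$. If $i=i'$, both conditions say that $j<j'$
and $I_i$ is increasing. The case $j=j'$ is symmetric. The same two inequalities
say that a forward path can use the dart of $C_{ij}$ and later the dart of
$C_{i'j'}$. Also, each dart which carries a block lies on a forward path from a
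source to a sink.

For a nonnegative integer function $f$ on forward darts, put
\[
\gain(f)=\sum_e g_e\min\{f(e),h_e\}.
\]
The term of $e$ is the largest number of points of its block that $f(e)$ increasing
subsequences can cover. By the previous paragraph and Proposition~\ref{p:greene},
the largest gain of a sum of $m$ forward paths from sources to sinks is
$G_m=\la_1+\dots+\la_m$.

Let $u$ be a state of type $(-r,m)$, and put $f(e)=du(e^*)$. By the form of the
staircases, $f\ge0$ on forward darts. These darts form an acyclic graph, and none
leaves a sink. By Proposition~\ref{p:energy}(b), $f$ is a sum of $m$ paths from
sources to sinks and of some paths between sources. The latter use only points
$p_{0j}$ and $c_{0j}$, so they meet no block. Hence $m\ge0$ and $\gain(f)\le G_m$.

Checking the four segments of the staircase, we see that $(t,z)\in\Ga_e$ implies
\[
g_e\min\{z',h_e\}\le g_e\min\{z,h_e\}-t\,(z'-z)\qquad\text{for all } z'\ge0.
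\]
Let $f'$ be a sum of $m'$ paths from sources to sinks with gain $G_{m'}$. The sum of
$du$ is $-r$ along a path from a source to a sink, and $0$ along a path between
sources. Therefore
\[
G_{m'}\le\gain(f)-\sum_e du(e)\bigl(f'(e)-f(e)\bigr)\le G_m+r(m'-m).
\]
Taking $m'=m+1$, and $m'=m-1$ if $m>0$, gives $\la_{m+1}\le r\le\la_m$.

For the initial state, let $\rho(x)$ be the largest sum of the numbers $g_e$ along a
forward path from a source to the black point $x$. Dynamic programming gives $\rho$
in time $O(K^2)$. It vanishes on the sources and its maximum is $\la_1$. Set $u=0$ at
the white points, $u=-\la_1$ at the black sinks, and $u=-\rho$ at the other black
points. Every forward dart has $du(e)\le-g_e$ and $du(e^*)=0$, so $u$ is a state. \qed

\subsubsection{Four facts about slacks}

Call a dart \emph{taut} if $dv(e)=s(e)$. The remaining proofs use the following
facts.

\begin{itemize}
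\item[(F1)] Exactly one of $s(e)$ and $s(e^*)$ is zero.
\item[(F2)] If $dv(e^*)=0$, then $dv(e)\le s(e)$. If also $j<B$, then $e$ is tight
if and only if it is taut.
\item[(F3)] In a quiet piece every dart satisfies $dv(e)\,dv(e^*)=0$ and
$dv(e)\le s(e)$. If $j<B$, every tight dart there has $dv(e)\ge0$.
\item[(F4)] In a quiet piece $v(y)-v(x)\le\dist(x,y)$. Equality holds if and only if
the piece contains a path of taut darts from $x$ to $y$.
\end{itemize}

Fact (F1) holds because $s(e)=0$ means that $e$ is tight for $u^0$. In (F2), the
points of $\Ga_e$ given by $u$ and $u^0$ lie on one horizontal segment. The slack is
the distance from the second point to the right end of the segment, truncated at
$B$, and $dv(e)\le j$. The first claim of (F3) follows from
Proposition~\ref{p:energy}(c), and the other two then follow from (F2). Summing (F3)
along paths gives (F4).

\subsubsection{Proof of Lemma~\ref{l:ext}}

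Clearly $0\le\widehat v\le j$, and (F4) gives $\widehat v=v$ on the boundary. By the
triangle inequality, $d\widehat v(e)\le s(e)$ for every dart of $S$. Applying this to
all four darts of a cell, we find that both points
\[
\bigl(du^0(e)+d\widehat v(e),\ du^0(e^*)\bigr),\qquad
\bigl(du^0(e),\ du^0(e^*)+d\widehat v(e^*)\bigr)
\]
lie on $\Ga_e$. By~\eqref{eq:mono}, $d\widehat v(e)\,d\widehat v(e^*)\le0$. By
Proposition~\ref{p:energy}(a), these products add up to $E_S(v)=0$, so each of them
vanishes. Hence the pair which $u^0+\widehat v$ assigns to $e$ is one of the two
points above. Cells outside $S$ are not affected. \qed

\subsubsection{Proof of Lemma~\ref{l:paths}}

(a) Suppose $v(x)=v(y)$. Let $F$ be the set of black darts $e$ of $S$ for which $e^*$
is not taut. By Proposition~\ref{p:dual}(a) and (F4), it suffices to show that a path
in $S$ from $x$ to $y$ is tight if and only if its darts are in $F$.

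A tight dart has $dv(e)\ge0$ by (F3). A dart in $F$ has $dv(e)\le0$. Indeed, if
$dv(e)>0$, then $dv(e^*)=0$ and $s(e)>0$ by (F3), so $s(e^*)=0$ by (F1), and $e^*$ is
taut. Since $v(x)=v(y)$, all darts on a path of either kind have $dv(e)=0$. For such a
dart, (F2) shows that $e^*$ is taut if and only if $e^*$ is tight. In other words,
$e\in F$ if and only if $e$ is tight.

(b) Let $Y$ be the set of boundary points reachable from $x$ by sequences of taut
and level pairs. Let $Z$ be the set of points of $S$ reachable from $Y$ by taut
darts of $S$. By (F4), $Z$ meets the boundary exactly in $Y$. We claim that no tight
dart of $S$ leaves $Z$. This gives $y\in Y$. As $v(x)\le v(y)$ by (F3), the pair
$(x,y)$ is then level or rising.

A tight dart with $dv(e^*)=0$ is taut by (F2), so it does not leave $Z$. Call a black
dart \emph{loaded} if $dv(e^*)>0$. It remains to show that $Z$ contains both ends of a
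loaded dart as soon as it contains one.

A loaded dart has $dv(e)=0$ and $s(e^*)>0$ by (F3). By (F1) it is taut. Its reverse
is tight: we have $dv(\bar e^{\,*})<0$, so $\bar e^{\,*}$ is not taut, and by (F2)
$\bar e^{\,*}$ is not tight.

By Proposition~\ref{p:energy}(a), each loaded dart lies on a cycle of loaded darts, or
on a path of loaded darts between two boundary points. If $Z$ meets such a cycle,
it contains the cycle. If $Z$ meets such a path from $z$ to $z'$, then $z'\in Z$, so
$z'\in Y$. The reversed path is tight and $v$ is constant on it, so $(z',z)$ is a
level pair. Hence $z\in Y$, and $Z$ contains the whole path. \qed

\subsubsection{Proof of Lemma~\ref{l:sketch}}

Sketches of unions, compositions and transitive closures are obtained by joining
copies of the given sketches. Reversing all arcs, and exchanging inputs with
outputs, gives a sketch of the opposite relation.

Suppose we are given a list of points $y$, and two intervals for each point $x$ of
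another set. Relate $x$ to those $y$ whose place in the list lies in the first
interval and whose value $v(y)$ lies in the second. We call this a \emph{range
relation}. It has a sketch which can be built in nearly linear time in the number of
points. Indeed, take a two-dimensional range tree on the pairs (place, value), with
arcs directed toward the leaves. Then join each $x$ to the $O(\log^2L)$ nodes which
cover its rectangle.

List all boundary points of the piece counterclockwise as $z_1,z_2,\dots$, and bisect
the list recursively. Each pair of distinct points is separated by exactly one
bisection of an interval into halves $I$ and $J$. The sizes of all these halves add up
to $O(L\log L)$. It is therefore enough to treat the pairs with one point in each
half in time $\tO(|I|+|J|)$. The pairs $(x,x)$ are added directly.

\smallskip
\emph{Taut pairs.} Fix a color, and let $I$ and $J$ be the two halves in either order.
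The matrix $\Delta$ of Proposition~\ref{p:monge} is nonnegative by (F4), and its zeros
are the taut pairs. Use that proposition to delete the columns without zeros, and to
find the first and last zero of each row.

In the remaining matrix the zeros of a row are consecutive. To see this, suppose
$\Delta(x,y_1)=\Delta(x,y_3)=\Delta(x',y_2)=0$, with $y_1<y_2<y_3$ and $x'\ne x$.
Apply~\eqref{eq:monge} to the columns $y_1,y_2$ if $x<x'$, and to the columns
$y_2,y_3$ if $x'<x$. In both cases the right side is zero, so $\Delta(x,y_2)=0$.

Thus the taut pairs from $I$ to $J$ form a range relation, and so do the taut pairs
with $v(x)<v(y)$. Combining the results of all bisections, we also obtain for every
index $p$ the least index $\alpha_p$ and the greatest index $\beta_p$ among those $p'$
for which $(z_p,z_{p'})$ is taut.

\smallskip
\emph{Level pairs.} Let $I$ precede $J$, and let $z_i\in I$ and $z_{i'}\in J$ be black.
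By Lemma~\ref{l:paths}(a), the pair $(z_i,z_{i'})$ is level if and only if
$v(z_i)=v(z_{i'})$ and
\[
i<\alpha_p,\quad \beta_p<i'\qquad\text{for all white } z_p \text{ with } i<p<i'.
\]
The points $z_p\in I$ impose a condition on $i$ alone, and a lower bound on $i'$ which
depends on $i$. The points $z_p\in J$ impose a condition on $i'$ alone, and the
inequality
\[
i<\min\{\alpha_p:\ z_p\in J \text{ white},\ p<i'\}.
\]
The right side is nonincreasing in $i'$, so this is an upper bound on $i'$ which
depends on $i$. All these conditions and bounds are found by running minima and
maxima and binary search. After deleting the points which fail their own condition,
we have a range relation.

For the pairs $(z_{i'},z_i)$ the right and left arcs are exchanged. We define
$\alpha_p$ and $\beta_p$ by the taut pairs $(z_{p'},z_p)$ instead, using column
minima, and reverse the resulting sketch.

\smallskip
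\emph{Rising pairs.} Let $R$ be the reflexive and transitive closure of the union of
the taut and level relations. Let $R'$ consist of the taut pairs with $v(x)<v(y)$.
The function $v$ does not decrease along a taut or level pair. Hence the rising
relation is the composition $R\circ R'\circ R$. This proves (a).

\smallskip
For (b), give length $0$ to the tight darts and length $1$ to the others. Compute the
boundary distances by Proposition~\ref{p:monge}(a). The required relation is the set of
zeros of this table, and the construction for taut pairs applies with $v=0$. \qed

\subsubsection{Proof of the Main Lemma}

Suppose the epoch has so far had $a$ black and $b$ white moves, so that $a+b=j<B$.

\smallskip
\emph{The output is a cut.} A tight path between skeleton points splits into tight
paths, each of which joins two boundary points of one piece within that piece. By
Lemma~\ref{l:paths}(b), each of these gives an arc of $H$. So no tight path leads from
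$X_0$ to a skeleton point outside $X_0$. Thus $X$ meets the skeleton in $X_0$. In
particular it contains all sources of its color and no sink, and it is a cut.

\smallskip
\emph{Each round opens few pieces.} Suppose the black graph $H$ has a path from a source
to a sink. Replace each arc of an open piece by a tight path in that piece, and erase
loops. We get a simple path made of arcs of closed pieces and tight darts of open
pieces. Grouping the darts between consecutive skeleton points turns it back into a
path of $H$.

Along this path $v$ increases by $a$ in total. Each doubtful arc increases $v$ by at
least $1$, and each level pair leaves it unchanged. A tight dart with $dv(e)<0$ has
$dv(e^*)\ne0$ by (F2). Hence $|dv(e)|$ is at most the energy of its cell. The path uses
each cell at most once, so by Proposition~\ref{p:energy}(c) the decreases add up to at
most $ab$. The path therefore has at most $a+ab\le B^2$ doubtful arcs. The same bound
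holds for the path chosen by the algorithm, and symmetrically for white.

\smallskip
\emph{There are few rounds.} By Proposition~\ref{p:dual}(b), the state $u$ has a cut $W$.
By symmetry we may assume it is black. The algorithm does not know $W$, and we use it
only in the analysis. Call a piece \emph{critical} if it is not quiet for $u^W$. By
Proposition~\ref{p:energy}(c), there are at most $(a+1)b\le B^2$ critical pieces. We show
that every round but the last opens a critical piece that was closed.

The black path found in such a round starts in $W$ and ends outside it. So it has an
arc from some $x\in W$ to some $y\notin W$. No tight path leaves $W$, so this arc is
doubtful. It comes from a rising pair of a closed piece $S$, and $S$ is opened in this
round.

One of the taut or level pairs leading from $x$ to $y$ in $S$ leaves $W$. It cannot be
level, so it is taut. By (F4), some taut dart $e$ of $S$ leaves $W$. For $v'=u^W-u^0$ we
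have $0\le v'\le B$ and
\[
dv'(e)=dv(e)+1=s(e)+1.
\]
If $S$ were quiet for $u^W$, this would contradict (F3) for that state. So $S$ is
critical. \qed

\subsection{Proof of theorems}

\subsubsection{Proof of Theorem~\ref{t:board}}

By the Main Lemma and Lemma~\ref{l:ext}, the procedure of Section~\ref{sec:move} takes
the stored form of a state to the stored form of a state whose type is larger by
$(1,0)$ or $(0,1)$. It preserves the bounds $0\le v\le j$. It remains to count the time.

At the start of an epoch we recover the whole current state by Lemma~\ref{l:ext}, take
it as the new $u^0$, and compute the slacks and tables. This costs $\tO(L^2)$ per piece
and $\tO(k^2)$ in all.

During a move we represent each graph $H$ by the sketches of Lemma~\ref{l:sketch}. Each
skeleton point has arcs to its input nodes and from its output nodes. An arc entering
the sketch of a rising relation has weight $1$, and all other arcs have weight $0$. The
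resulting graph has size $\tO(k^2/L)$, and the sketches of all closed pieces are built
within this time. A round consists of two shortest path computations in these graphs.
Opening a piece costs $\tO(L^2)$, by Lemmas~\ref{l:ext} and~\ref{l:sketch}(b). By the
Main Lemma there are $O(B^2)$ rounds and $O(B^4)$ openings.

In the last step, $X_0$ gives the new values on the skeleton. By
Proposition~\ref{p:energy}(a), the new energy of a piece can be computed in time $O(L)$,
by treating its interior values as zero. At most $B^2$ pieces have nonzero energy. In
each of them we recover the old state and search from the points of $X_0$ on its
boundary along tight darts. This finds the part of $X$ in the piece, since $X$ meets the
skeleton in $X_0$. The cost is $\tO(L^2)$ per piece.

Altogether, $T$ moves take time
\[
\tO\Bigl(k^2+T\Bigl(\frac{k^2}{B}+\frac{B^2k^2}{L}+B^4L^2\Bigr)\Bigr).
\]
Take $B=\lceil k^{2/11}\rceil$ and $L=\lceil k^{6/11}\rceil$. Each of the three terms in
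the inner parentheses is then $O(k^{20/11})$. \qed

\subsubsection{Proof of Theorem~\ref{t:perm}}

Standardize the word and apply Lemma~\ref{l:runs}. We obtain a permutation $\sigma$, of
shape $\nu$ say, for which the board of Section~\ref{sec:toboard} has size $O(n/q)$.
Start from the state of type $(-\nu_1,0)$ given by Lemma~\ref{l:board}. Run the algorithm
of Theorem~\ref{t:board} until the first coordinate of the type is $0$. By
Lemma~\ref{l:board}, the types trace the boundary of $\nu$: the step from $(-r,m-1)$ to
$(-r,m)$ is made at $r=\nu_m$. There are $\nu_1+\ell(\nu)\le2n/q$ moves. The total time is
\[
\tO\bigl(nq+(n/q)^{31/11}\bigr),
\]
which is $\tO(n^{31/21})$ for $q=\lfloor n^{10/21}\rfloor$. \qed

\subsubsection{Proof of Theorem~\ref{t:mat}}

Let $\sigma$ be the standardization of the word of the matrix $V$. The rows of $V$ divide
$\sigma$ into $k$ increasing runs, and the columns divide $\sigma^{-1}$ into $k$
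increasing runs. The blocks have sizes $|C_{ij}|=V_{ij}$. So the board of
Section~\ref{sec:toboard} can be built directly from $V$ in time $O(k^2)$. As in the
previous proof, $\la_1+\ell(\la)\le\la_1+k$ moves give $\la$. If the entries are bounded,
then $\la_1=O(k)$, since an increasing subsequence meets fewer than $2k$ blocks. \qed

\section{Further bijections}\label{sec:further}

Three other maps studied in~\cite{PV} produce a shape which is not known in advance:
Jeu de Taquin, the Littlewood--Robinson map, and Tableau Switching for normal shapes.
By \cite[Propositions~4 and~5]{PV}, in each case it is the shape of the rectification of
a skew tableau.

\begin{coro}
Let $A$ be a skew semistandard tableau with $n$ squares. The shape of its rectification
can be computed in time $\tO(n^{31/21})$. Suppose $A$ has at most $k$ rows, at most $c$
columns and entries at most $k$, and is given by its Gelfand--Tsetlin pattern. Then this
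shape can be computed in time $\tO\bigl((k+c)\,k^{20/11}\bigr)$.
\end{coro}

\begin{proof}
The rectification is the insertion tableau of the row word of $A$; see~\cite{Fu}. The
first claim follows from Theorem~\ref{t:perm}. The row word is also the word of the matrix
whose $(i,j)$ entry is the number of $j$'s in row $k+1-i$ of $A$. This matrix is read off
the pattern in time $O(k^2)$. A weakly increasing subsequence of the row word uses at most
one square of each column, so the first part of the shape is at most $c$. Now apply
Theorem~\ref{t:mat}.
\end{proof}

\section{Final remarks}\label{sec:final}

{\bf 1.} \ The main open question is whether the tableaux $P$ and $Q$ can be computed with
an exponent below $3/2$. For a $k\times k$ matrix, the shape consists of $k$ Greene
invariants and a tableau of about $k^2$. Following the tableau one invariant at a time
would require each step to cost less than $k$, which is less than the size of our
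skeleton. In the other direction, Theorem~\ref{t:mat} shows that a cubic lower bound for
general algorithms on matrices with bounded entries cannot come from the shape alone.

\medskip\noindent
{\bf 2.} \ The bound $O(k^3)$ in~\cite{PV} counts arithmetic operations and holds for entries
of any size. Theorem~\ref{t:mat} improves on it by a power of $k$ only when
$\la_1\le k^{13/11-\epsilon}$. With large entries, one unit of flow can be accompanied by a
large change of potential, and the energy no longer forces most pieces to be quiet. We
do not know whether the shape has a subcubic algorithm in that case.

\medskip\noindent
{\bf 3.} \ We have no reason to think that $31/21$ is the true exponent. If a move can be
made in amortized time $\tO(k^\gamma)$, where $1\le\gamma\le2$, then the proof of
Theorem~\ref{t:perm} gives the exponent $(2+2\gamma)/(2+\gamma)$. A plain graph search has
$\gamma=2$ and gives $3/2$ once more, while $\gamma=1$ would give $4/3$.

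\end{document}
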